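# No collision for an elastic beam with unrestricted displacement in viscous fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kampschulte, Schwarzacher and Sperone constructed weak solutions for an undamped nonlinear beam that moves in both coordinate directions and is coupled to one or two Navier–Stokes fluids. Their solutions exist up to a possible collision with the container. We prove that no finite-energy weak solution of this problem reaches a collision. Their solutions are therefore global for data of any size, and without forcing the gap is bounded below by a negative power of time. For a beam that moves only vertically, we improve Liu's exponential lower bound for strong solutions to the bound $c(1+t)^{-3}$ for all finite-energy weak solutions.

## 1. Setting and results

### 1.1. The problem

The beam is a curve $\eta(t,\cdot):[0,\ell]\to\mathbb R^2$ with $\eta_1'>0$, where $'=\partial_s$. Its image is the graph of a function $h(t,\cdot)$. Its elastic energy is
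$$
\mathcal E(\eta)=\int_0^\ell \frac\lambda2|\eta_1''|^2+\frac\beta2|\eta_2''|^2+W(\eta')\,ds,
\qquad \lambda,\beta>0,\quad W\in C^1((0,\infty)\times\mathbb R).
$$
One fluid fills $\Omega_-(t)=\{0<x<\ell,\ 0<y<h\}$. In the two-fluid problem, a second fluid fills $\Omega_+(t)=\{0<x<\ell,\ h<y<H\}$. Let $F(t)$ be the whole fluid region. The density $\rho$ and the viscosity $\mu$ equal positive constants $\rho_\pm,\mu_\pm$ on $\Omega_\pm$, and the beam has density $\rho_s>0$. Put
$$
\operatorname{gap}=h\quad\text{(one fluid)},\qquad \operatorname{gap}=\min(h,H-h)\quad\text{(two fluids)}.
$$

We treat two models.

* **Model A (unrestricted displacement).** There are one or two fluids. The beam is clamped: $\eta-(s,H_0)\in H^2_0$, with $H_0>0$, and $H_0<H$ for two fluids. All other boundaries are rigid walls.
* **Model B (vertical displacement).** There is one fluid and $\eta_1=s$. Either the beam is clamped between rigid side walls, or everything is $\ell$-periodic in $x$.

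After a vertical shift, the problem of [KSS] is Model A with
$$
H=\ell,\qquad H_0=\ell/2,\qquad W=\tfrac{c_1}{2}(\eta_1'-1)^2+(\eta_1')^{-2\alpha},\quad c_1>0,\ \alpha>1. \tag{1}
$$

We use the notion of weak solution from [KSS]. The velocity $u$ is divergence-free, belongs to $L^\infty_tL^2\cap L^2_tH^1$, vanishes on the rigid walls, and satisfies $u(t,\eta)=\eta_t$. In the sense of distributions in time,
$$
\begin{aligned}
&\frac d{dt}\Big(\int_F\rho u\cdot\varphi+\rho_s\int_0^\ell\eta_t\cdot\xi\Big)+\int_F2\mu\, e(u):\nabla\varphi
+\int_0^\ell\big(\lambda\eta_1''\xi_1''+\beta\eta_2''\xi_2''+\nabla W(\eta')\cdot\xi'\big)\\
&\qquad=\int_F\rho\,\big(u\cdot\varphi_t+u\otimes u:\nabla\varphi+f\cdot\varphi\big)+\rho_s\int_0^\ell\eta_t\cdot\xi_t .
\end{aligned}\tag{2}
$$
Here $e(u)$ is the symmetric gradient. The test field $\varphi\in L^\infty_tL^2\cap L^2_tH^1$ is divergence-free, vanishes on the walls, and has $\varphi_t\in L^2_tL^2$. Its trace $\xi=\varphi(t,\eta)$ belongs to $L^\infty_tH^2_0\cap W^{1,\infty}_tL^2$, with periodic $H^2$ in the periodic case. In Model B one also requires $\xi_1=0$.

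Besides (2), we use only the bound
$$
\operatorname*{ess\,sup}_t\Big(\|\eta_2\|_\infty+\|\eta'\|_{H^1}+\|1/\eta_1'\|_\infty+\|\eta_t\|_{L^2}+\|u\|_{L^2}\Big)+\|e(u)\|_{L^2_tL^2}+\|f\|_{L^2_tL^2}\le K. \tag{3}
$$
For (1), this follows from the energy inequality and [KSS, Proposition 3.1], which bounds $\|\eta\|_{H^2}$ and $1/\eta_1'$ in terms of $\mathcal E(\eta)$. If $f=0$, then $K$ is independent of the time interval.

### 1.2. Previous results

For Model A with (1), the main result of [KSS] (Theorems 2.2 and 2.3) is the following.

> For finite-energy initial data without contact, there is a weak solution satisfying the energy inequality on an interval $[0,T_*)$. It can be continued so that either $T_*=\infty$ or a collision occurs at $T_*$.

A related existence theory for damped plates with vector displacement is given in [CMT]. To my knowledge, collision has not previously been excluded in Model A for general data, even for smooth solutions.

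More is known for vertical displacement. Grandmont and Hillairet [GH] excluded contact for strong solutions with a damped beam. Casanova, Grandmont and Hillairet [CGH] constructed global weak solutions without damping, in a formulation that permits contact. No-contact criteria under additional regularity assumptions are due to Breit and Roy [BR], with an application to the undamped beam, and to Bukal, Kukavica, Li and Muha [BKLM] in three dimensions.

The strongest result is that of Liu [L]. For periodic Model B with a linear beam and $f=0$, Liu proves that strong solutions with data $(u,h,h_t)|_{t=0}\in H^1\times H^3\times H^1$ are global and satisfy
$$
\int_0^\ell h^{-1}dx\le Ce^{Ct},\qquad \min h\ge ce^{-Ct}.
$$

### 1.3. New results

**Theorem 1.** *Let $(u,\eta)$ be any weak solution on $[0,T_*)$, $T_*\le\infty$, that satisfies (3) and has positive gap for $0\le t<T_*$. Set $Y_0=\int_0^\ell \operatorname{gap}(0,x)^{-1}dx$. Let $\vartheta=5$ in Model A and $\vartheta=1$ in Model B. Then, for all $t<T_*$,*
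$$
\int_0^\ell\frac{dx}{\operatorname{gap}(t,x)}\le C\big(Y_0+(1+t)^\vartheta\big),\qquad
\min_x\operatorname{gap}(t,x)\ge \frac1C\big(Y_0+(1+t)^\vartheta\big)^{-3}.
$$
*The constant $C$ depends only on $K$, on $W$ and on the fixed parameters. In particular, a finite $T_*$ is never a collision time.*

**Corollary 2.** *Theorems 2.2 and 2.3 of [KSS] hold with $T=\infty$. For all finite-energy initial data without contact and all $f\in L^2_{\rm loc}([0,\infty);L^2)$, there is a global weak solution, and it has no collision. If $f=0$, its gap is at least $c(1+t)^{-15}$.*

*Proof.* Suppose $T_*<\infty$ in the result quoted above. The energy inequality gives (3) on $[0,T_*)$. The bound $\eta_1'\ge1/K$ excludes self-contact and contact with the side walls. Theorem 1 excludes contact with the horizontal walls. This is a contradiction. (The one-fluid problem has no upper wall. The lid used in its construction is auxiliary and can be placed above the energy bound for $h$.) The rate follows from Theorem 1. ∎

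Thus the collision alternative in [KSS] is removed. Compared with the distance estimate in [L], Theorem 1 allows horizontal displacement, two fluids, clamping and forcing, and it needs only finite energy. In the setting of [L], it replaces exponential growth of $\int h^{-1}$ by linear growth. We do not claim that the exponents are optimal.

### 1.4. Method

Grandmont and Hillairet test the equation with a cubic stream function of flux $h_x$, which produces $\frac d{dt}\int dx/h$. This identity fails when the beam slides horizontally. We use instead the Lagrangian quantity
$$
\int \frac{ds}{\eta_2}=\int \frac mh\,dx,\qquad m=\partial_x(\eta_1^{-1}),
$$
and the flux $mh_x$.

This flux must be regularized. A height-dependent elliptic regularization appears in [L], where it has order two and length scale $h^{2/3}$. Ours has order four and length scale $h^{3/4}$. It controls the inertia of the beam without losing a power of the gap.

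The weight $m$ creates errors involving $m_x$ that the energy does not control. We handle them with a tangential regularity estimate that tracks the dependence on the gap. The idea of gaining regularity for an undamped structure from the fluid dissipation is due to Muha and Schwarzacher [MS].

## 2. Preliminaries

Fix $T<T_*$ and put $\tau=1+T$. On $[0,T]$ the gap is continuous and has a positive minimum. We use this only to justify computations. The constants in $\lesssim$ and $O(\cdot)$, and the constants $c,C>0$, depend neither on this minimum nor on $T$. The symbol $\|\cdot\|$ denotes the spatial $L^2$ norm, and $\|\cdot\|_p$ the $L^p$ norm.

For one fluid, set $H=K+1$ and $\rho_+=\mu_+=0$. In all cases define
$$
d=\frac{h(H-h)}H,\qquad Y(t)=\int_0^\ell\frac{dx}d,\qquad Y_*=\max_{[0,T]}Y,\qquad D(t)=\|\nabla u\|+\|f\|.
$$
Then $d$ is comparable to the gap, $d\le\min(h,H-h)$, and $Y\gtrsim1$.

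Let $\sigma(t,\cdot)=\eta_1(t,\cdot)^{-1}$, so that $h=\eta_2\circ\sigma$. Set
$$
m=\sigma_x,\qquad v=(U,V)=\eta_t\circ\sigma,\qquad \kappa=\eta''\circ\sigma,\qquad q=\int_0^hu_1\,dy .
$$
The chain rule (justified by mollifying $\eta$ in time) and incompressibility give
$$
m_t=-(mU)_x,\qquad h_t=V-Uh_x=-q_x,\qquad \kappa_1=-\frac{m_x}{m^3},\qquad \kappa_2=\frac1m\Big(\frac{h_x}m\Big)_x. \tag{4}
$$
In Model B, $m=1$ and $U=0$.

In the clamped case, $h=H_0$, $h_x=0$ and $m=1$ at both ends, and $u=0$ on the side walls. We may therefore always regard $x$ as a point of $\mathbb T=\mathbb R/\ell\mathbb Z$. By (3),
$$
m\gtrsim1,\qquad \|m\|_{H^1(\mathbb T)}+\|h\|_{H^2(\mathbb T)}+\|\kappa\|+\|v\|+\|h_t\|\lesssim1 .
$$
We shall use that multiplication by an $H^1(\mathbb T)$ function is bounded on $H^s(\mathbb T)$ for $|s|\le1$.

In the periodic case put $\theta=1$. In the clamped case, fix $\theta\in C_c^\infty((0,\ell);[0,1])$ such that $d\gtrsim1$ on $\{\theta\neq1\}$ at all times. This is possible because $h$ is uniformly Lipschitz and equals $H_0$ at the ends.

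**Lemma 3.** *We have $\int_0^TD^2dt\lesssim1$, and*
$$
|h_x|\lesssim d^{1/3},\qquad \|1/d\|_\infty\lesssim Y^3,\qquad \|h_xd^{-3/4}\|\lesssim Y^{1/4}, \tag{5}
$$
$$
\|vd^{-1/2}\|+\|h_td^{-1/2}\|+\|qd^{-3/2}\|+\|q/d\|_\infty\lesssim D, \tag{6}
$$
$$
\|v\|_{H^{1/2}}+\|h_t\|_{H^{1/2}}+\|v\|_4^2+\|u\|_4^2\lesssim D. \tag{7}
$$

*Proof.* For two fluids, $u$ is an $H^1_0$ function on a fixed rectangle, so $\|\nabla u\|\lesssim\|e(u)\|$.

For one fluid, extend $u$ by zero to $y<0$. The set $\{-1<y<h\}$ splits into boundedly many vertical strips, each star-shaped with respect to a disc of fixed radius in $\{y<0\}$. If a domain $O$ is star-shaped with respect to a disc $O'$, then
$$
\|\nabla u\|_{L^2(O)}\le C\big(\|e(u)\|_{L^2(O)}+\|\nabla u\|_{L^2(O')}\big),
$$
with $C$ depending only on the ratio of their diameters [OSY, Chapter I, §2]. Again $\|\nabla u\|\lesssim\|e(u)\|$. The first assertion follows.

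Since $h_x$ is bounded in $C^{1/2}$, we have $0<h(x+z)\le h(x)+zh_x(x)+C|z|^{3/2}$. Taking $z=\pm h(x)^{2/3}$ gives $|h_x|\lesssim h^{1/3}$. Also
$$
\int h_x^2h^{-3/2}=2\int h_{xx}h^{-1/2}\lesssim Y^{1/2}.
$$
The same arguments apply to $H-h$. If $d$ attains its minimum at $x_0$, then $d(x)\le d(x_0)+C|x-x_0|^{3/2}$, so $Y\gtrsim d(x_0)^{-1/3}$. This proves (5).

Integration from the bottom gives
$$
\frac{|v|^2}h+\frac{q^2}{h^3}+\frac1{h^2}\int_0^h|u|^2dy\lesssim\int_0^h|u_y|^2dy. \tag{8}
$$
For two fluids the total horizontal flux vanishes, so $q=-\int_h^Hu_1\,dy$, and the analogous bound holds above the beam. This bounds the first three terms in (6). For the fourth, apply $W^{1,1}\subset L^\infty$ to $q^2/d^2$ and use $q_x=-h_t$.

Finally, apply the trace and Ladyzhenskaya inequalities to $u(x,h(x)+z)$, extended by zero, on the fixed strip $\mathbb T\times(-H,0)$, and likewise above the beam. Together with $\|v\|_4^2\lesssim\|v\|\,\|v\|_{H^{1/2}}$, they give (7). ∎

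Our stream functions depend on $h$, and $h_{xt}$ need not be a function. The next lemma shows that they can still be used in (2). Write $\nabla^\perp\psi=(\psi_y,-\psi_x)$.

**Lemma 4.** *Let $\psi^0=A_0(t,x)+yA_1(t,x)$, with $A_i\in L^\infty_tH^3\cap W^{1,\infty}_tH^1$ and with $A_1=0$ in Model B. Let $\psi\in L^\infty_tH^2\cap W_t^{1,\infty}L^2$ on $\mathbb T\times(0,H)$. Assume that:*

* *$\psi$ and $\nabla\psi$ vanish on $y=0$ and $y=H$;*
* *$\psi-\psi^0$ and its gradient vanish on $y=h$;*
* *$\psi$ and $\psi^0$ vanish for $x\notin\operatorname{supp}\theta$.*

*Put $\varphi=\nabla^\perp\psi$ and $\zeta=(\nabla^\perp\psi^0)|_{y=h}$. Then, in $\mathcal D'(0,T)$,*
$$
\frac{dM}{dt}+I_{\rm visc}+I_{\rm bend}=I_{\rm in}+I_{\rm conv}+I_{\rm rest}, \tag{9}
$$
*where*
$$
\begin{aligned}
M&=\int_F\rho u\cdot\varphi+\rho_s\int_{\mathbb T} mv\cdot\zeta, &
I_{\rm visc}&=\int_F2\mu\,e(u):\nabla\varphi,\\
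I_{\rm in}&=\rho_s\int_{\mathbb T} mv\cdot(\zeta_t+U\zeta_x), &
I_{\rm conv}&=\int_F\rho\,u\otimes u:\nabla\varphi,
\end{aligned}
$$
$$
I_{\rm bend}=\int_{\mathbb T}\lambda\kappa_1\Big(\frac{\zeta_{1,x}}m\Big)_x+\beta\kappa_2\Big(\frac{\zeta_{2,x}}m\Big)_x,
$$
$$
|I_{\rm rest}|\lesssim D\big(\|\psi_t\|+\|\varphi\|\big)+\big\|\psi^0_t|_{y=h}\big\|+\|\zeta_x\|.
$$

*Proof.* For $\phi\in H^1$ vanishing on the walls,
$$
\int_F\rho u\cdot\nabla^\perp\phi=\int_F\rho\,(u_{2,x}-u_{1,y})\,\phi+(\rho_--\rho_+)\int_{\mathbb T}(U+h_xV)\,\phi|_{y=h}. \tag{10}
$$
We use (10) to rewrite the term $\int\rho u\cdot\varphi_t$ in (2).

Choose $\gamma(y)\in C_c^\infty(0,H)$ equal to $1$ near the range of $h$ on $[0,T]$. The pair $(\nabla^\perp(\gamma\psi^0),\zeta\circ\eta_1)$ is admissible in (2).

Let $\phi_\pm=(\psi-\gamma\psi^0)\mathbf 1_{\Omega_\pm}$. By the trace assumptions, these functions, extended by zero, belong to $L^2_tH^2$. Moreover $\partial_t\phi_\pm=(\psi-\gamma\psi^0)_t\mathbf 1_{\Omega_\pm}$. Indeed, $\psi-\gamma\psi^0$ is continuous, is absolutely continuous in $t$ for almost every $(x,y)$, and vanishes when $y=h$.

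Split $\phi_\pm=\gamma\phi_\pm+(1-\gamma)\phi_\pm$. Translate each piece vertically into $\Omega_\pm$, and mollify in space and time. Since $h$ is continuous, this gives smooth stream functions supported inside the fluid, which are admissible with $\xi=0$. They converge to $\phi_\pm$ in $L^2_tH^2\cap H^1_tL^2$, locally in time. For them the last term in (10) is zero. Since $u$, $\nabla u$ and $u\otimes u$ lie in $L^2_tL^2$, we can pass to the limit in the rewritten equation.

Add the resulting identities and substitute $ds=m\,dx$. This gives (9). The term $I_{\rm rest}$ collects the force, the $W$-term, and the two terms from (10), with $\psi_t$ in the bulk and $\psi_t^0$ on the beam. ∎

In particular, $M$ agrees almost everywhere with an absolutely continuous function. When (9) is integrated in time, $M$ contributes at most $2\|M\|_{L^\infty(0,T)}$.

## 3. A tangential estimate

This section concerns only Model A. Define
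$$
N=\frac{\lambda+\beta h_x^2}{2m^2},\qquad n=\theta N_x .
$$
By (4), $N_x=\lambda\kappa_1+\beta h_x\kappa_2$. Hence $\|n\|\lesssim1$, and (5) and the choice of $\theta$ give
$$
|m_x|\lesssim|n|+d^{1/3}|\kappa|. \tag{11}
$$

**Proposition 5.** *For $2\le p<\infty$,*
$$
\int_0^T\|n\|_p^2\,dt\le C_p\big(\tau+\tau^{2/3}Y_*^{1/3}\big).
$$

*Proof.* Let $\Delta_j$, $j\ge0$, be smooth self-adjoint Littlewood–Paley operators on $\mathbb T$ at frequencies comparable to $2^j$, with $\sum_j\Delta_j^2$ the identity on functions of mean zero. Fix $j$, and put $r=2^{-j}$ and $a(t)=\|\Delta_jn\|\lesssim1$. We first prove
$$
\int_0^Ta^2dt\lesssim r\tau+r^3Y_*. \tag{12}
$$
This is trivial for $r\gtrsim1$, so assume that $r$ is small.

**Step 1: the horizontal component.** Set $\Xi=\theta\,\partial_x^{-2}\Delta_j^2n$. Bernstein's inequalities give
$$
\|\partial_x^i\Xi\|\lesssim r^{2-i}a,\qquad \|\partial_x^i\Xi\|_\infty\lesssim r^{3/2-i}a\qquad(0\le i\le3). \tag{13}
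$$
The functions $m$ and $h_x$ lie in $L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$. Mollification in time and (4) therefore give
$$
N_t=\frac{2N}m(mU)_x+\frac{\beta h_x}{m^2}(h_t)_x\quad\text{in }L^\infty_tH^{-1}.
$$
By (7), $\|N_t\|_{H^{-1/2}}\lesssim D$, so $\|n_t\|_{H^{-3/2}}\lesssim D$. Consequently
$$
\|\Xi_t\|_{H^s}\lesssim r^{1/2-s}D\qquad(s=-\tfrac12,0,1). \tag{14}
$$

**Step 2: a smoothed height.** We construct $k(t,x)$ such that
$$
\begin{gathered}
|h-k|\lesssim\min(d,r^{3/2}),\qquad |h_x-k_x|\lesssim r^{1/2},\qquad |k_{xx}|\lesssim r^{-1/2},\qquad |k_{xxx}|\lesssim r^{-3/2},\\
\|k_t\|+r\|k_{xt}\|\lesssim1 .
\end{gathered}\tag{15}
$$
Let $\tilde h$ be the mollification of $h$ in $x$ at scale $r$, with an even nonnegative kernel. It satisfies all these bounds except the one by $d$. In particular $|h-\tilde h|\le C_0r^{3/2}$.

Put $\delta=(C_0+1)r^{3/2}<H/4$. Fix $\omega\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
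$$
k=\Phi(\tilde h),\qquad \Phi(z)=z-z\,\omega\Big(\frac z\delta\Big)+(H-z)\,\omega\Big(\frac{H-z}\delta\Big).
$$
Then $|k-\tilde h|\lesssim r^{3/2}$. Also $k=0$ where $h\le r^{3/2}$, and $k=H$ where $H-h\le r^{3/2}$. This proves the first bound in (15).

We have $|\Phi^{(i)}|\lesssim\delta^{1-i}$ for $i\ge1$. Wherever $\Phi$ is not the identity near $\tilde h$, we have $d\lesssim r^{3/2}$, and so $|\tilde h_x|\lesssim r^{1/2}$ by (5). The other bounds now follow from the chain rule.

**Step 3: the test function.** Define $b$ by $1/b=1/r+1/d$. Apply Lemma 4 with
$$
\psi^0=\Xi\,(y-k),\qquad \psi=\psi^0\,\omega\Big(\frac{2(y-h)}b\Big),\qquad
\zeta=\big(\Xi,\ \Xi k_x-\Xi_x(h-k)\big).
$$
On the support of $\psi$ we have $|y-h|\le b<d$ and $|y-k|\lesssim b$. Moreover $|b_x|\lesssim1$, $|b_t|\le|h_t|$ and $|b_{xx}|\lesssim|h_{xx}|+1/b$. Thus
$$
\begin{gathered}
|\nabla\psi|\lesssim b|\Xi_x|+|\Xi|,\qquad |\psi_t|\lesssim b|\Xi_t|+|\Xi|(|k_t|+|h_t|),\\
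|\nabla^2\psi|\lesssim b|\Xi_{xx}|+|\Xi_x|+|\Xi|\big(b^{-1}+|h_{xx}|\big).
\end{gathered}
$$
Note that
$$
\int\frac{\Xi^2}b\le \frac{\|\Xi\|^2}r+\|\Xi\|_\infty^2Y\lesssim r^3Ya^2.
$$
Integrating over the layer $|y-h|\le b$ and using (13)–(15), we obtain
$$
\|\nabla\varphi\|\lesssim r^{3/2}Y^{1/2}a,\qquad \|\varphi\|+\|\zeta\|\lesssim r^2,\qquad \|\psi_t\|+\big\|\psi_t^0|_{y=h}\big\|\lesssim r^{3/2}(1+D).
$$
In particular $|M|\lesssim r^2$, and (7) gives $|I_{\rm visc}|+|I_{\rm conv}|\lesssim r^{3/2}Y^{1/2}Da$.

**Step 4: bending.** We compute
$$
\zeta_{2,xx}-h_x\Xi_{xx}=-\Xi_{xxx}(h-k)-3\Xi_{xx}(h-k)_x+\Xi_x(3k_{xx}-h_{xx})+\Xi k_{xxx}.
$$
By (13) and (15), this has $L^2$ norm $\lesssim r^{1/2}a$. The same bounds give $\|\zeta_x\|_\infty\lesssim r^{1/2}a$. Therefore
$$
I_{\rm bend}=\int m^{-1}N_x\Xi_{xx}+O(r^{1/2}a)=\int\Delta_j(m^{-1}n)\,\Delta_jn+O(r^{1/2}a).
$$
Since $m^{-1}$ is bounded in $C^{1/2}$, the commutator $[\Delta_j,m^{-1}]$ has norm $\lesssim r^{1/2}$ on $L^2$. Hence
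$$
I_{\rm bend}\ge ca^2-Cr^{1/2}a.
$$

**Step 5: inertia.** Write $\zeta_t=\Xi_t\,(1,h_x)+(0,E)$, where
$$
E=-\Xi_t(h-k)_x-\Xi_{xt}(h-k)+\Xi k_{xt}-\Xi_x(h-k)_t .
$$
By (13)–(15), $\|E\|\lesssim rD+r^{1/2}a$. Using (7) and (14),
$$
|I_{\rm in}|\lesssim\|m(U+h_xV)\|_{H^{1/2}}\|\Xi_t\|_{H^{-1/2}}+\|E\|+\|\zeta_x\|_\infty\lesssim r(1+D^2)+r^{1/2}a .
$$
By Steps 3 and 4, $I_{\rm rest}$ satisfies the same bound.

**Step 6: summation.** Equation (9) and Young's inequality give
$$
\frac{dM}{dt}+ca^2\lesssim r(1+D^2)+r^3YD^2.
$$
Integration proves (12). Since also $\int_0^Ta^2\lesssim\tau$, we get
$$
\int_0^Ta^2dt\lesssim r\tau+\min(\tau,r^3Y_*)\le r\big(\tau+\tau^{2/3}Y_*^{1/3}\big).
$$
Finally, $\|\Delta_j^2n\|_p\lesssim r^{1/p-1/2}a$, and the mean of $n$ is bounded. Sum over $j$ in $L^2_tL^p$, using $\sum_j2^{-j/p}<\infty$. ∎

From now on put $p=120$, $\nu=2/p=1/60$ and $G=1+\|n\|_p$. By (11) and Hölder's inequality,
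$$
\|m_x\phi\|\lesssim G\,\|\phi\|^{1-\nu}\|\phi\|_\infty^\nu+\|d^{1/3}\phi\|_\infty. \tag{16}
$$

## 4. The regularized flux

Let $w=\epsilon d^{3/4}$ with $0<\epsilon\le1$, and define
$$
\|\phi\|_X=\|\phi\|+\|w\phi_x\|+\|w^2\phi_{xx}\|\qquad(\phi\in H^2(\mathbb T)).
$$
By (5), $|w_x|\lesssim\epsilon$. Integrating $\int w^2\phi_x^2$ by parts, and applying $W^{1,1}\subset L^\infty$ to $w\phi^2$, we get
$$
\|\phi\|_X\lesssim\|\phi\|+\|w^2\phi_{xx}\|,\qquad \|w^{1/2}\phi\|_\infty\lesssim\|\phi\|+\|w\phi_x\|, \tag{17}
$$
uniformly in $\epsilon$. Next,
$$
|w^{-2}(w^4)_{xx}|=\epsilon^2\,\big|3d^{1/2}d_{xx}+6d^{-1/2}d_x^2\big|\lesssim\epsilon\,\big(w^{1/2}|d_{xx}|+1\big).
$$
Thus both $\int\phi_{xx}(w^4\phi_x)_x$ and $\int\phi_{xx}(w^4\phi)_{xx}$ equal $\|w^2\phi_{xx}\|^2+O(\epsilon\|\phi\|_X^2)$. Fix $\epsilon$ so small that
$$
\int\phi^2+\phi_{xx}(w^4\phi_x)_x\ge c\|\phi\|_X^2,\qquad \int\phi^2+\phi_{xx}(w^4\phi)_{xx}\ge c\|\phi\|_X^2. \tag{18}
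$$
Constants may now depend on $\epsilon$. In particular, $|\phi|\lesssim d^{-3/8}\|\phi\|_X$.

The exponent $3/4$ is chosen so that
$$
\Big|\int mh_t\phi_x\Big|+\int|Uh_x\phi_x|\lesssim D\|\phi\|_X. \tag{19}
$$
Indeed, the first integral equals $\int q(m\phi_{xx}+m_x\phi_x)$. It is bounded by $C(\|q/w^2\|+\|q/w\|_\infty)\|\phi\|_X$, and (6) applies. For the second integral, use $|h_x|/w\lesssim d^{-1/2}$ and (6).

Put $P=mh_x$, which is bounded in $H^1(\mathbb T)$. At each time, let $S\in H^4(\mathbb T)$ solve
$$
S+w^4S_{xxxx}=P. \tag{20}
$$
After division by $w^4$, existence and uniqueness follow from the Lax–Milgram lemma. The function $w^{-4}$ is Lipschitz in time with values in $L^2$, and $w^{-4}P$ is Lipschitz with values in $H^{-1}$. Subtracting the equations at two times shows that $S\in W^{1,\infty}_tH^2$. Define
$$
Q=\theta S,\qquad R=P-Q,\qquad Z^2=1+\|S_{xx}\|^2+\|w^2S_{xxxx}\|^2 .
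$$

**Lemma 6.** *The following estimates hold:*
$$
\|Q\|_{H^1}+\|R/w\|\lesssim1,\qquad |Q|+|R|\lesssim d^{1/3}, \tag{21}
$$
$$
\|Q_{xx}\|_X+\|Rd^{-3/2}\|\lesssim Z, \tag{22}
$$
$$
\int m^{-4}\big(Q_{xx}^2+RQ_{xxxx}\big)\ge cZ^2-C, \tag{23}
$$
$$
\|Q_t\|_X\lesssim D+Z. \tag{24}
$$

*Proof.* We first prove the estimates with $S$ and $R_0=P-S$ in place of $Q$ and $R$.

Multiply (20) by $-S_{xx}$ and use the first inequality in (18) with $\phi=S_x$. This gives $\|S_x\|_X\lesssim\|P_x\|\lesssim1$. Hence
$$
\|R_0/w\|^2=\int w^2S_{xxxx}R_0=-\int w^2S_{xxx}\Big(R_{0,x}+2w_x\frac{R_0}w\Big)\lesssim1+\|R_0/w\|,
$$
so $\|R_0/w\|\lesssim1$. The second inequality in (17), applied to $R_0/w$, gives $|R_0|\lesssim d^{3/8}$. Together with (5), this proves (21).

Estimates (22) and (23) follow from $R_0=w^4S_{xxxx}$ and (17).

For (24), divide (20) by $w^4$, differentiate in time, and test with $w^4\phi$, where $\phi=S_t$. We obtain
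$$
\int\phi^2+\phi_{xx}(w^4\phi)_{xx}=\langle P_t,\phi\rangle-3\int\frac{d_t}dR_0\phi .
$$
By (4),
$$
\langle P_t,\phi\rangle=\int(mUh_{xx}-h_tm_x)\phi+\int m(Uh_x-h_t)\phi_x .
$$
This is $O(D\|\phi\|_X)$ by (6), (19) and the pointwise bound for $\phi$. Also
$$
\int\frac{|d_t|}d|R_0\phi|\lesssim\|h_t\|\,\|R_0d^{-11/8}\|\,\|\phi\|_X\lesssim Z\|\phi\|_X .
$$
The second inequality in (18) now gives $\|S_t\|_X\lesssim D+Z$.

It remains to insert $\theta$. On $\{\theta\ne1\}$ we have $w\gtrsim1$. The bounds on $\|S_x\|_X$ and $\|R_0/w\|$ show that $S$ and its first four derivatives are bounded in $L^2$ on that set. Thus the cutoff changes the norms and integrals in (21)–(23) by $O(1)$, and it preserves the pointwise bounds. Finally, $\|\theta S_t\|_X\lesssim\|S_t\|_X$. ∎

In Model A we need three consequences of (16). Put $B=(|P|+|R|)/w$. By (5), (17), (21) and (22),
$$
\|B\|\lesssim Y^{1/4},\qquad B\lesssim d^{-5/12},\qquad \|Q_{xx}\|\lesssim Z,\qquad |Q_{xx}|\lesssim Zd^{-3/8}.
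$$
Since $\|d^{-1/2}\|=Y^{1/2}$ and $1/d\lesssim Y^3$, inequality (16) gives
$$
\|m_xd^{-1/2}\|\lesssim GY^{1/2+\nu},\qquad \|m_xB\|\lesssim GY^{1/4+\nu},\qquad \|m_xQ_{xx}\|\lesssim GZY^{1/8}. \tag{25}
$$
In Model B all three left-hand sides vanish.

## 5. Proof of Theorem 1

Let $\chi(z)=3z^2-2z^3$. Apply Lemma 4 with $\psi^0=Q$ and
$$
\psi=\begin{cases}Q\,\chi\big(y/h\big),&y\le h,\\[2pt] Q\,\chi\big((H-y)/(H-h)\big),&y\ge h,\end{cases}
\qquad\qquad \zeta=(0,-Q_x).
$$
We estimate the fluid terms in $\Omega_-$. The same computations apply in $\Omega_+$. Indeed, the reflection $y\mapsto H-y$ replaces $(h,q,P,Q,R)$ by $(H-h,-q,-P,-Q,-R)$ and leaves $m$ and $U$ unchanged.

**Step 1: bounds for the stream function.** We have $|\nabla\psi|\lesssim|Q_x|+|Q|/h$ and $|\psi_t|\lesssim|Q_t|+|Qh_t|/h$. By (6) and Lemma 6, $\|\varphi\|\lesssim Y^{1/2}$ and $\|\psi_t\|\lesssim D+Z$. Hence
$$
|M|\lesssim Y^{1/2},\qquad |I_{\rm rest}|\lesssim(1+D)(D+Z)+DY^{1/2}. \tag{26}
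$$

Differentiating once more and integrating in $y$ gives
$$
\|\psi_{xx}\|+\|\psi_{xy}\|\lesssim\|Q_{xx}\|+\|Qh^{-1/2}\|_\infty\|h_{xx}\|+\|Q_xh^{-1/2}\|+J,
\qquad J=\|Qh_xh^{-3/2}\|.
$$
By (5) and (21), $\|Qh^{-1/2}\|_\infty\lesssim Y^{1/2}$. Interpolation gives $\|Q_x\|_\infty\lesssim Z^{1/2}$, so $\|Q_xh^{-1/2}\|\lesssim(ZY)^{1/2}$.

Since $mh_x=Q+R$, estimate (22) gives $\|Q^2h^{-3/2}\|\lesssim J+Z$. Therefore
$$
J^2\lesssim\int\frac{Q^2(Q+R)h_x}{h^3}=\frac32\int\frac{Q^2Q_x}{h^2}+\int\frac{Q^2Rh_x}{h^3}\lesssim(J+Z)(ZY)^{1/2}+JZ .
$$
It follows that
$$
\|\psi_{xx}\|+\|\psi_{xy}\|\lesssim\Lambda:=Z+(ZY)^{1/2}. \tag{27}
$$

**Step 2: convection and inertia.** The remaining second derivative satisfies $|\psi_{yy}|\lesssim h^{-2}$. By (7), (8) and (27),
$$
|I_{\rm conv}|\lesssim D\Lambda+D^2. \tag{28}
$$
Next, $I_{\rm in}=-\rho_s\int mV(Q_{xt}+UQ_{xx})$ and $V=h_t+Uh_x$. By (19), (24) and (7),
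$$
|I_{\rm in}|\lesssim D\|Q_t\|_X+\|v\|_4^2\,Z\lesssim D^2+DZ. \tag{29}
$$

**Step 3: viscosity.** Incompressibility gives
$$
2e(u):\nabla\varphi=4u_{1,x}\psi_{xy}+(u_{1,y}+u_{2,x})(\psi_{yy}-\psi_{xx}).
$$
The function $\psi_y$ is periodic in $x$ and vanishes at $y=0$ and $y=h$. Hence
$$
\int_{\Omega_-}u_{2,x}\psi_{yy}=\int_{\Omega_-}u_{2,y}\psi_{xy}.
$$
By (27), all terms except $u_{1,y}\psi_{yy}$ therefore contribute $O(D\Lambda)$. Since $\chi''(1)=-6$ and $\chi'''=-12$,
$$
\int_0^hu_{1,y}\psi_{yy}\,dy=6Q\,\frac{2q-Uh}{h^3}.
$$
On the other hand, $\int m/h\,dx=\int ds/\eta_2$ and $V=Uh_x-q_x$. Thus
$$
\frac d{dt}\int\frac mh=-\int\frac{mV}{h^2}=\int P\,\frac{2q-Uh}{h^3}-\int\frac{q\,m_x}{h^2}.
$$
Comparing these identities, we find
$$
\int_{\Omega_-}u_{1,y}\psi_{yy}=6\frac d{dt}\int\frac mh+6\int\frac{q\,m_x}{h^2}-6\int R\,\frac{2q-Uh}{h^3}.
$$
Define
$$
\mathcal Y=6\int m\Big(\frac{\mu_-}h+\frac{\mu_+}{H-h}\Big)dx,
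$$
which is comparable to $Y$. Adding the contributions of the fluids and using (6) and (22), we obtain
$$
I_{\rm visc}=\frac{d\mathcal Y}{dt}+O\big(D\Lambda+D\|m_xd^{-1/2}\|\big). \tag{30}
$$

**Step 4: bending.** By (4), $\kappa_2=m^{-3}P_x-2m^{-4}m_xP$. Therefore
$$
\frac{I_{\rm bend}}\beta=-\int m^{-4}P_xQ_{xxx}+2\int m^{-5}m_xPQ_{xxx}+\int m^{-2}m_x\kappa_2Q_{xx}.
$$
Write $P=Q+R$ in the first integral and integrate by parts:
$$
-\int m^{-4}P_xQ_{xxx}=\int m^{-4}\big(Q_{xx}^2+RQ_{xxxx}\big)-4\int m^{-5}m_x\big(Q_xQ_{xx}+RQ_{xxx}\big).
$$
Now use (23), together with $\|Q_x\|+\|\kappa_2\|\lesssim1$ and $\|wQ_{xxx}\|\lesssim Z$. This yields
$$
I_{\rm bend}\ge cZ^2-C\big(1+\|m_xQ_{xx}\|+Z\|m_xB\|\big). \tag{31}
$$

**Step 5: conclusion.** Below, the terms in square brackets are absent in Model B. Inserting (25), (26) and (28)–(31) into (9) gives
$$
\frac d{dt}(M+\mathcal Y)+cZ^2\lesssim Z+D^2+DZ+D(ZY)^{1/2}+\big[GZY^{1/4+\nu}+DGY^{1/2+\nu}\big].
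$$
We absorb $Z$ by Young's inequality. Since $\frac12+2\nu=\frac8{15}$,
$$
\frac d{dt}(M+\mathcal Y)\lesssim1+D^2Y^{1/2}+D^{4/3}Y^{2/3}+\big[G^2Y^{8/15}\big].
$$
Integrate from $0$ to a time at which $Y=Y_*$. We have $|M|\lesssim Y_*^{1/2}$, $\int_0^TD^2\lesssim1$ and $\int_0^TD^{4/3}\lesssim\tau^{1/3}$. With Proposition 5, we conclude that
$$
Y_*\lesssim Y(0)+\tau+Y_*^{1/2}+\tau^{1/3}Y_*^{2/3}+\big[\tau Y_*^{8/15}+\tau^{2/3}Y_*^{13/15}\big].
$$
The number $Y_*$ is finite, and all its powers on the right are less than one. Young's inequality gives
$$
Y_*\lesssim Y(0)+\tau+\big[\tau^{15/7}+\tau^5\big].
$$
The constant is independent of $T<T_*$, and $d$ is comparable to the gap. This proves the first estimate of Theorem 1. The second follows from $\|1/d\|_\infty\lesssim Y^3$. ∎
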